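\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\OR}{\operatorname{OR}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lo}{\mathrm{Lo}}
\newcommand{\Md}{\mathrm{Mid}}
\newcommand{\Hi}{\mathrm{Hi}}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathcal R}

\title[Gap for orders on arbitrary metric spaces]{Gap for orders on arbitrary metric spaces, and infinite dimension with order breakpoint four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

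\begin{abstract}
We prove that the order ratio function of any order on any metric space either equals $k$ for all $k$ or is $O(\ln k)$. This solves the gap problem of Erschler and Mitrofanov, and replaces finite Assouad-Nagata dimension in their main theorem by a necessary and sufficient condition. The new condition is strictly weaker: we construct a space of bounded geometry and infinite asymptotic dimension whose order breakpoint is $4$. This disproves their conjectural characterisation of finite Assouad-Nagata dimension. The value $4$ is the smallest possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a total order on a metric space $(M,d)$. A finite set $X\subset M$ can be visited in the order prescribed by $T$. We write $l_T(X)$ for the length of this path, and $l_{\opt}(X)$ for the length of a shortest path through $X$. Following Erschler and Mitrofanov \cite{EM1,EM2}, we measure the quality of $T$ by the {\it order ratio function}
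$$
\OR_{M,T}(k)=\sup_{2\le \#X\le k+1}\frac{l_T(X)}{l_{\opt}(X)}.
$$
One always has $\OR_{M,T}(k)\le k$. The {\it order breakpoint} $\Br(M,T)$ is the least $s$ with $\OR_{M,T}(s)<s$, or $\infty$ if there is none. Its minimum over all orders is denoted by $\Br(M)$.

The use of one order for all sets $X$, known as the universal travelling salesman problem, goes back to Bartholdi and Platzman \cite{BP}. They obtained a logarithmic bound in the plane, and Jia et al.\ \cite{Jia} extended it to doubling spaces. The main theorem of \cite{EM2} states that a space of finite Assouad-Nagata dimension ($AN$-dimension) $m$ has an order with $\OR_{M,T}(k)\le C\ln k$ and $\Br(M,T)\le 2m+2$.

Two questions about the scope of this theorem are raised in \cite{EM2}. The first asks whether $\Br(M)<\infty$ forces finite $AN$-dimension. The second, the gap problem, asks whether $\Br(M)<\infty$ at least forces the existence of an order with a logarithmic bound. The gap is proved in \cite{EM2} for wreath products and, in a stronger form concerning every order, for doubling spaces. Mitrofanov \cite{Mit} later gave a positive answer to a topological analogue of the first question, about the covering dimension of compact spaces.

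We answer both questions. The gap holds in its stronger form, with no assumption on the space.

\begin{thmI}[see Thm \ref{thm:gap}]
Let $T$ be an order on a metric space $M$. Either $\OR_{M,T}(k)=k$ for all $k$, or
$$
\OR_{M,T}(k)\le C\ln k\quad\text{for all }k\ge2 .
$$
If $\OR_{M,T}(s)\le s-\varepsilon$ with $\varepsilon>0$, then $C$ depends only on $s$ and $\varepsilon$.
\end{thmI}

Thus $M$ has an order with a logarithmic bound if and only if $\Br(M)<\infty$. The function $\ln k$ in Theorem I cannot be lowered, since it is attained by the order of Bartholdi and Platzman \cite{BG}.

The proof adapts to metric spaces the divide and conquer estimates for Davenport-Schinzel sequences \cite{HS,Niv}. These rest on the fact that crossing a cut of the order uses up one alternation, which is also the basis of \cite{Mit}. They give a slightly superlinear bound at each scale. We remove the excess by combining region growing \cite{Awe} with a telescoping sum of volume ratios, as in \cite{FRT}.

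The answer to the first question is negative.

\begin{thmII}[see Thm \ref{thm:example}]
There is a uniformly discrete metric space $M$ of bounded geometry which has $\Br(M)=4$ and does not have property A. In particular, its asymptotic dimension and its $AN$-dimension are infinite.
\end{thmII}

By Theorem I this space has an order with a logarithmic bound. There is also a geodesic space of infinite asymptotic dimension with $\Br\le5$ (Corollary \ref{cor:geodesic}). The number $4$ in Theorem II is optimal.

\begin{thmIII}[= Thm \ref{thm:three}]
If $\Br(M)\le3$, then the $AN$-dimension of $M$ is at most $3$.
\end{thmIII}

The space of Theorem II is a union of graphs of large girth, with a concave change of the metric. Its order is built in two steps. In Section \ref{sec:rulers} we order a tree by iterating a lexicographic construction. Each order serves as the order of significance of the digits of the next one; this idea comes from a lower bound of Bun, Nissim, Stemmer and Vadhan in differential privacy \cite{BNSV}. We pass from the tree to finite graphs through ordered solvable groups, a device also used in \cite{GHS}. This controls pairs of points up to a large fixed distance. The remaining pairs are treated in Section \ref{sec:coverings}, by a double induction modelled on the superlinear Davenport-Schinzel sequences of Hart and Sharir \cite{HS}.

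We do not determine the growth of $\OR$ for the best order on a given space. For the plane it lies between $\sqrt{\ln k/\ln\ln k}$ \cite{Kra} and $\ln k$, up to constants. Our examples are not groups, and we leave the following open.

\begin{question*}
Does a finitely generated group with finite order breakpoint have finite $AN$-dimension?
\end{question*}

\section{Preliminaries}\label{sec:prelim}

An {\it interval} of an ordered set is a convex subset. Two disjoint subsets $A,B$ {\it alternate $s$ times} if there is an increasing sequence of $s$ elements taken in turn from the two sets, starting with either. Thus finite sets alternate at most $s$ times if $A\cup B$, listed in increasing order, consists of at most $s$ {\it runs}, each inside $A$ or inside $B$. Two sets, possibly empty, are {\it separated} if all elements of one are smaller than all elements of the other.

A {\it snake} is a sequence $x_1<_T\dots<_Tx_s$. Its {\it width} is the largest distance between two of its points with indices of equal parity. Its {\it elongation} is its diameter divided by its width.

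\begin{lemma}[{\cite[Lemma 2.11]{EM1}}]\label{lem:snake}
Let $s\ge2$. Then $\OR_{M,T}(s)<s$ if and only if the elongations of snakes on $s+1$ points are bounded.
\end{lemma}

These conditions are equivalent to $\Br(M,T)\le s$. A snake on $s+1$ points of diameter $a$ and width $b$ has $l_T\ge s(a-2b)$ and $l_{\opt}\le a+(s-1)b$. So if $\OR_{M,T}(s)\le s-\varepsilon$, the bound on elongations depends only on $s$ and $\varepsilon$.

The {\it $AN$-dimension} of $M$ is at most $m$ if, for some $K$ and all $r>0$, there is a partition of $M$ into sets of diameter at most $Kr$ such that each ball of radius $r$ meets at most $m+1$ of them. Allowing any function of $r$ in place of $Kr$ defines the {\it asymptotic dimension}.

A space has {\it bounded geometry} if for each $r$ the cardinalities of its $r$-balls are bounded. Such a space has {\it property A} if for all $r,\varepsilon>0$ there are $S$ and probability measures $\xi_x$, supported in $B(x,S)$, with $\|\xi_x-\xi_y\|_1\le\varepsilon$ whenever $d(x,y)\le r$. A space of bounded geometry and finite asymptotic dimension has property A \cite{HR}.

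We write $\log$ for the logarithm to base $2$.

\section{Gap for order ratio functions on arbitrary spaces}\label{sec:gap}

By Lemma \ref{lem:snake} and the remark after it, Theorem I follows from

\begin{thm}\label{thm:gap}
If all snakes on $s+1$ points in $(M,T)$ have elongation at most $\lambda$, then $\OR_{M,T}(k)\le C\ln k$ for $k\ge2$, where $C$ depends only on $s$ and $\lambda$.
\end{thm}

In this section all constants, including those implicit in $\lesssim$, depend only on $s$ and $\lambda$.

\subsection{Counting jumps at one scale}

Call a finite ordered metric space $X$ {\it $(s,\lambda,r)$-tame} if, for every $\rho\ge r$, any two subsets of diameter at most $\rho$ at distance greater than $\lambda\rho$ alternate at most $s$ times. This property passes to subsets and to larger $r$. Under the assumption of the theorem, finite subsets of $M$ are $(s,\lambda,r)$-tame for all $r>0$.

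Let $N(X,r)$ be the least number of sets of diameter at most $r$ covering $X$. A {\it jump} is a pair of consecutive points of $X$. Let $J(X,r)$ be the number of jumps longer than $r$.

\begin{lemma}\label{lem:blocks}
There is $C\ge1$ such that for any disjoint intervals $I_1,\dots,I_m$ of an $(s,\lambda,r)$-tame space $X$,
$$
\sum_{i=1}^mN(I_i,Cr)\le C\bigl(N(X,r)+m\log^s(2m)\bigr).
$$
\end{lemma}

\begin{proof}
We use induction on $s$, for all $\lambda$ at once. If $s=1$, then $\diam X\le\lambda r$ and the claim is clear.

Let $s\ge2$. We may assume that the intervals are listed in increasing order and cover $X$. Adding empty ones, we may assume that $m=2^h$. Partition $X$ into $N(X,r)$ cells of diameter at most $r$. A cell lying in one interval contributes at most $1$ to the sum. Assign every other cell to the smallest dyadic group $Q$ of intervals which contains it. It then meets both halves of $Q$. Let $n_Q$ be the number of cells assigned to $Q$, and $m_Q$ the number of intervals in $Q$. Let $X_Q^-$ and $X_Q^+$ be the parts of the union of these cells in the two halves of $Q$.

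We claim that $X_Q^\pm$ are $(s-1,3\lambda+2,r)$-tame. Let $A,B\subset X_Q^-$ be nonempty sets of diameter at most $\rho$ at distance greater than $(3\lambda+2)\rho$, where $\rho\ge r$. Their closed $r$-neighbourhoods in $X$ have diameter at most $3\rho$ and are at distance greater than $3\lambda\rho$, so they alternate at most $s$ times. Both neighbourhoods meet $X_Q^+$, so any alternating sequence for $A,B$ extends by one point. Hence $A,B$ alternate at most $s-1$ times. The case of $X_Q^+$ is symmetric.

Let $C'$ be the constant for $(s-1,3\lambda+2)$. At scale $C'r$, the cells assigned to $Q$ contribute at most $2C'(n_Q+m_Q\log^{s-1}(2m))$. It remains to note that $\sum n_Q\le N(X,r)$ and $\sum m_Q\le mh$.
\end{proof}

\begin{lemma}\label{lem:jumps}
There is $\Lambda\ge1$ such that every $(s,\lambda,r)$-tame space $X$ with $N(X,r)\le n$ satisfies $J(X,\Lambda r)\lesssim n\sqrt{\log 2n}$.
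\end{lemma}

\begin{proof}
Call a nondecreasing function $\beta\ge1$ {\it valid} if, for some $\Lambda$, we have $J(X,\Lambda r)\le n\beta(n)$ for all such $X,r,n$.

The function $sn$ is valid. Indeed, partition $X$ into at most $n$ cells of diameter at most $r$. A jump longer than $(\lambda+2)r$ joins cells at distance greater than $\lambda r$, and each ordered pair of such cells carries at most $s$ jumps.

Let $C$ be as in Lemma \ref{lem:blocks}, and put $K=K(n)=\lceil4C\log^s(2n)\rceil$. We show that if $\beta$ is valid, then so is $(2C+2)\beta(K(n))$. Cut $X$ greedily, from left to right, into maximal intervals $I$ with $N(I,Cr)\le K$. Suppose there are $m+1$ of them. The first $m$ have $N(I,Cr)=K$, and the last has $N(I,Cr)\le n$. If $m\ge1$, apply Lemma \ref{lem:blocks} to the first $m'=\min(m,n)$ intervals. This gives $Km'\le Cn+Km'/2$, so $Km'\le2Cn$ and $m'<n$. Thus in all cases $m<n$ and $Km\le2Cn$. Counting jumps between the intervals and inside them, we get
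$$
J(X,\Lambda Cr)\le m+\beta(K)\sum_IN(I,Cr)\le(2C+2)\,n\,\beta(K).
$$

Applying this step twice to the function $sn$, we obtain a valid function which is $\lesssim K(K(n))\lesssim\sqrt{\log2n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

Let $X\subset M$ with $2\le\#X\le k+1$, and put $L=l_{\opt}(X)$. Imbed $X$ isometrically in a normed space. Let $\gamma$ be an optimal polygonal path through $X$, parametrised by arc length on $[0,L]$. Denote Lebesgue measure by $|\cdot|$ and put
$$
V(t,\rho)=\bigl|\{t':\|\gamma(t')-\gamma(t)\|\le\rho\}\bigr|.
$$
Then $\min(\rho,L)\le V(t,\rho)\le L$.

Fix $0<r\le L$, and let $\nu(r)$ be the number of jumps of $X$ with length in $(2\Lambda r,4\Lambda r]$. Choose a maximal set $Z\subset X$ with pairwise distances greater than $r$. Assign each point of $X$ to a point of $Z$ within distance $r$. Join two points of $Z$ by an edge if their distance is at most $(4\Lambda+2)r$.

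Pick a vertex of this graph, and take the least $p\ge0$ for which the balls around it satisfy $\#B_{p+1}\le2\#B_p$. Then $p\le\log\#B_p$. Put $Z_1=B_p$ and $Z_1^+=B_{p+1}$, delete $Z_1$, and repeat in the remaining graph. We obtain a partition of $Z$ into sets $Z_i$ of cardinalities $n_i$, with
$$
\#Z_i^+\le2n_i,\qquad \diam Z_i\le(8\Lambda+4)\,r\log n_i .
$$
Every edge lies in some $Z_i^+$. So a jump counted by $\nu(r)$ is also a jump of the set of points assigned to some $Z_i^+$. Lemma \ref{lem:jumps}, applied at scale $2r$, gives
\begin{equation}\label{eq:nu}
\nu(r)\lesssim\sum_in_i\sqrt{\log4n_i}.
\end{equation}

For $z\in Z$ let $E_z$ and $E'_z$ be the sets of times at which $\gamma$ is within $r/4$ and $r/2$ of $z$, respectively. The sets $E'_z$ are disjoint and $|E_z|\ge r/4$. In particular, the terms of \eqref{eq:nu} with $n_i=1$ have sum $\lesssim L/r$.

Consider a term with $2^u\le\log n_i<2^{u+1}$, where $u\ge0$ is an integer. We have $\diam Z_i+r\le2^{u+a}r$ for a constant positive integer $a$. Put $W_i=\sum_{z\in Z_i}|E'_z|$. For $z\in Z_i$ and $t\in E_z$ we have $V(t,r/4)\le|E'_z|$ and $V(t,2^{u+a}r)\ge W_i$. By the inequality of arithmetic and geometric means,
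$$
\sum_{z\in Z_i}\int_{E_z}\log\frac{V(t,2^{u+a}r)}{V(t,r/4)}\,dt\ \ge\ \frac r4\sum_{z\in Z_i}\log\frac{W_i}{|E'_z|}\ \ge\ \frac r4\,n_i\log n_i .
$$
Since $\sqrt{\log4n_i}\lesssim2^{-u/2}\log n_i$, we deduce from \eqref{eq:nu} that
$$
r\,\nu(r)\lesssim L+\sum_{u\ge0}2^{-u/2}\int_0^L\log\frac{V(t,2^{u+a}r)}{V(t,r/4)}\,dt .
$$

Sum this over $r=2^{-j}L$ for $0\le j\le j_0=\lceil\log k\rceil$. For fixed $t$ and $u$ the logarithms telescope. All values of $V$ involved lie in $[2^{-j_0-2}L,L]$, so their sum is at most $(u+a+2)(j_0+2)$. The series $\sum2^{-u/2}(u+a+2)$ converges, and no jump is longer than $L$. Hence the jumps longer than $2\Lambda2^{-j_0}L$ have total length $\lesssim L\log k$. There are at most $k$ other jumps, and their total length is at most $2\Lambda L$. \qed

\section{Rulers on a tree and on its quotients}\label{sec:rulers}

Let $G_0$ be the complete bipartite graph with parts $\{u_1,\dots,u_5\}$ and $\{v_1,\dots,v_5\}$, with edges oriented from the first part to the second. Let $\TT$ be its universal covering tree and $F$ the free group of deck transformations. Put $G_c=\TT/F^{(c)}$, where $F^{(c)}$ is the derived series. Recall that $\bigcap_c F^{(c)}=1$ and that the groups $F^{(c)}/F^{(c+1)}$ are free abelian. Fix a lift to $\TT$ of each of the ten vertices of $G_0$. Paths in graphs have no repeated vertices, and $[x,y]$ is the path from $x$ to $y$ in $\TT$.

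\begin{definition}
Let $G$ be $\TT$ or some $G_c$. A {\it ruler} of length $R$ on $G$ is an $F$-invariant total order on the {\it marks} $(x,i)$, where $x$ is a vertex and $0\le i\le R$, such that $(x,i)<(y,i+1)$ whenever $d(x,y)\le1$. We call $(x,0)$ the {\it bottom} and $(x,R)$ the {\it top} of $x$.
\end{definition}

It follows that
\begin{equation}\label{eq:room}
(x,i)<(y,j)\quad\text{if }j-i\ge\max(1,d(x,y)).
\end{equation}

Given rulers of equal length on $\TT$ and $G_c$, we call the second {\it $\rho$-faithful} if the projection preserves all strict inequalities $(x,i)<(y,j)$ with $d_\TT(x,y)\le\rho$. In this case the girth of $G_c$ exceeds $\rho$.

\subsection{The initial ruler and folding}

Choose a translation invariant order on each $F^{(c)}/F^{(c+1)}$. Call $g\in F^{(c)}\setminus F^{(c+1)}$ positive if its class is positive. This defines left invariant orders on $F$ and on all $F/F^{(c)}$. Order the marks of $G_0$ as follows:
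\begin{multline*}
(v_1,0)<\dots<(v_5,0)<(u_1,0)<(u_1,1)<(u_2,0)<(u_2,1)<\dots\\
\dots<(u_5,0)<(u_5,1)<(v_1,1)<\dots<(v_5,1).
\end{multline*}
On $\TT$ and on $G_c$, compare marks by their images in $G_0$. Break ties by the order of the deck group, which the fixed lifts identify with each fibre. This is the {\it initial ruler}, of length $1$. Comparisons within distance $\rho$ involve the signs of only finitely many elements of $F$. So the initial ruler on $G_c$ is $\rho$-faithful for all large $c$.

We now double the length of a ruler. Let $G'=G_{c+1}$ if $G=G_c$, and $G'=\TT$ if $G=\TT$. For a vertex $x$ of $\TT$, let $\varphi(x)$ be the integral $1$-chain in $G$ obtained by projecting the path from a fixed root to $x$. Since $H_1(G_c)=F^{(c)}/F^{(c+1)}$, two vertices have the same chain exactly when they have the same image in $G'$. We therefore view $\varphi$ as an injective map on the vertices of $G'$.

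Suppose $G$ has a ruler of length $R$. Consider the free abelian group whose basis consists of the edges of $G$ and of symbols $\langle x,j\rangle$, one for each mark with $j\ge1$. The {\it weight} of $\langle x,j\rangle$ is $(x,j)$. The weight of an edge is the larger of the bottoms of its ends. Order the basis by weight, and order edges of equal weight by the bottoms of their other ends. An element of the group is positive if the largest basis element in its support has positive coefficient.

For a vertex $x$ of $G'$ with image $\bar x$ in $G$, identify
$$
(x,R)\ \text{ with }\ \varphi(x),\qquad (x,R\pm j)\ \text{ with }\ \varphi(x)\pm\langle\bar x,j\rangle\quad(1\le j\le R).
$$
These elements are distinct. The resulting order on the pairs $(x,i)$, $0\le i\le2R$, is the {\it folding} of the ruler.

\begin{lemma}\label{lem:fold}
The folding is a ruler of length $2R$ on $G'$. Folding the rulers on $\TT$ and on $G_c$ preserves $\rho$-faithfulness.
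\end{lemma}

\begin{proof}
The order of the basis is $F$-invariant, and $\varphi(gy)-\varphi(gx)=g(\varphi(y)-\varphi(x))$. So the folding is $F$-invariant. Let $d(x,y)\le1$ and $1\le j\le R$. By the ruler property on $G$, the leading term of $(y,R+j)-(x,R+j-1)$ is $+\langle\bar y,j\rangle$, and that of $(y,R-j+1)-(x,R-j)$ is $+\langle\bar x,j\rangle$. This proves the first claim.

On $\TT$, a difference of new marks of $x$ and $y$ involves only edges of $[x,y]$ and symbols at $x$ and $y$. If $d(x,y)\le\rho$, the projection is strictly increasing on these basis elements, so it preserves the sign of the difference.
\end{proof}

The {\it $n$-th ruler}, on $\TT$ or on $G_{c+n}$, is obtained from the initial ruler on $\TT$ or on $G_c$ by $n$ foldings. Its length is $2^n$. For given $n$ and $\rho$, the $n$-th ruler on $G_c$ is $\rho$-faithful for all large $c$.

\subsection{Flat paths and alternation}

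For a path $P$ in $\TT$, let $h_n^-$ be the largest bottom and $h_n^+$ the smallest top of its vertices in the $n$-th ruler. We call $P$ {\it $n$-flat} if $h_n^-<h_n^+$.

\begin{lemma}\label{lem:flat}
Let $P$ be $(n+1)$-flat, let $R=2^n$, and let $z\in P$ have the smallest top in the $n$-th ruler. Then for every $y\in P$, all edges of $[z,y]$ are smaller than $\langle y,R\rangle$ in the basis used to fold this ruler. Moreover, $h_{n+1}^\pm=\varphi(z)\pm\langle z,R\rangle$.
\end{lemma}

\begin{proof}
An edge of $[z,y]$ exceeding $\langle y,R\rangle$ would exceed all symbols at $y$ and at $z$. Then the new marks of $y$ would be separated from those of $z$, contrary to flatness. So for $y\ne z$ the symbol $\langle y,R\rangle$ decides the comparison of $\varphi(y)\pm\langle y,R\rangle$ with every new mark of $z$. This gives the second claim.
\end{proof}

Put $b_1=1$ and $b_{n+1}=2^n-b_n$, so that $b_n=(2^n-(-1)^n)/3$. This sequence is nondecreasing and unbounded. We call the mark $(x,b_n)$ of the $n$-th ruler the {\it $n$-th position} of $x$.

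Let $P$ be $p$-flat with $p\ge1$, and let $A,B$ be disjoint finite sets of vertices. Split $A\cup B$ into $\Lo_p$, $\Md_p$ and $\Hi_p$, according as the $p$-th position is below $h_p^-$, between $h_p^-$ and $h_p^+$, or above $h_p^+$. An order on $A\cup B$ is {\it $p$-admissible} if
\begin{itemize}
\item it lists $\Lo_p$, then $\Md_p$, then $\Hi_p$;
\item it lists $\Md_p$ by increasing $p$-th position;
\item inside each of $\Lo_p$ and $\Hi_p$, the parts belonging to $A$ and to $B$ are separated.
\end{itemize}

\begin{lemma}\label{lem:admissible}
Let $1\le n<q$, and let $P=[x_A,x_B]$ be $q$-flat but not $n$-flat. Suppose that $A$ and $B$ lie within distance $b_n$ of $x_A$ and $x_B$, respectively. Then $A$ and $B$ alternate at most $4$ times in every $q$-admissible order.
\end{lemma}

\begin{proof}
Increasing $n$, we may assume that $P$ is $p$-flat for $n<p\le q$. Consider the folding of the $p$-th ruler, where $n\le p<q$. Put $R=2^p$ and $\langle x\rangle=\langle x,b_p\rangle$. The $(p+1)$-th position of $x$ is $\varphi(x)-\langle x\rangle$. Let $e$ be the largest edge of $P$, so that its weight is $h_p^-$. Let $z$ be the vertex of $P$ with top $h_p^+$.

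By \eqref{eq:room}, for $x\in A$ all edges of $[x_A,x]$ are smaller than $\langle x\rangle$, and similarly for $B$. These edges can thus be ignored in comparisons. Together with Lemma \ref{lem:flat} this gives two rules.
\begin{enumerate}[(a)]
\item The $(p+1)$-th positions of $x,y\in A\cup B$ are in the order opposite to that of their $p$-th positions, with one exception. If $x\in A$, $y\in B$ and $\langle x\rangle,\langle y\rangle<e$, their order is decided by the orientation of $e$.
\item For $x\in A$, take the largest among $\langle x\rangle$, $\langle z,R\rangle$ and the edges of $[z,x_A]$. We have $x\in\Md_{p+1}$ if and only if it is $\langle z,R\rangle$. If it is $\langle x\rangle$, then $x\in\Lo_{p+1}$. The same holds for $B$ and $[z,x_B]$.
\end{enumerate}

Let $p>n$, so that $e<\langle z,R\rangle$. By (b), $\Lo_{p+1}=\Hi_p$, $\Md_{p+1}=\Md_p\cup\Lo_p$ and $\Hi_{p+1}=\emptyset$. By (a), the $(p+1)$-th positions list first $\Md_p$ in reverse, and then $\Lo_p$ with its two parts separated. So the reverse of a $(p+1)$-admissible order is $p$-admissible. It is therefore enough to treat $(n+1)$-admissible orders.

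Let $p=n$, so that $e>\langle z,R\rangle$. By symmetry we may assume that $e$ lies in $[z,x_B]$. Then $\Md_{n+1}\subset A$ by (b). If $\Md_{n+1}$ is empty, there are at most $2+2$ runs. If it is not empty, then all edges of $[z,x_A]$ are smaller than $\langle z,R\rangle$, and (b) gives $\Hi_{n+1}\subset B$. In this case there are at most $2+1+1$ runs.
\end{proof}

\subsection{Dense subgraphs without long flat paths}

The {\it density} of a nonempty finite graph is the number of its edges divided by the number of its vertices. It is essential that the numbers $t_n$ below do not depend on $q$ or $c$.

\begin{lemma}\label{lem:dense}
There are positive integers $t_0,t_1,\dots$ with the following property. For every $q$ and all large $c$, the graph $G_c$ has a finite induced subgraph $Z$ of density at least $35/16$ such that, for $n\le q$, every $n$-flat path in $\TT$ which projects into $Z$ has length less than $t_n$.
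\end{lemma}

\begin{proof}
Call a finite set $\Phi$ of vertices of $G_c$ an {\it $\varepsilon$-tile} if there is $p\ge1$ such that every vertex lies in $g\Phi$ for exactly $p$ elements $g\in F/F^{(c)}$, and every edge has both ends in $g\Phi$ for at least $(1-\varepsilon)p$ elements. The group $F/F^{(c)}$ is solvable, hence amenable. So $\varepsilon$-tiles exist: take the translates of the ten fixed vertices by a sufficiently invariant F{\o}lner set. There are $10$ free orbits of vertices and $25$ of edges, so an $\varepsilon$-tile has density at least $\frac52(1-\varepsilon)$.

Put $t_0=3$. Given $t_n$, choose $c_n$ such that the $n$-th ruler on $G_{c_n}$ is $t_n$-faithful. Choose a $2^{-n-5}$-tile $\Phi_n$ in $G_{c_n}$, and put $t_{n+1}=2t_n\#\Phi_n$.

Let $c\ge c_n$ for all $n<q$. Start with a $\frac1{16}$-tile in $G_c$. For $n=0,\dots,q-1$ in turn, intersect the current set with the preimage of a translate of $\Phi_n$. Summing the numbers of vertices and of edges over all translates, we see that one of them keeps at least the fraction $1-2^{-n-5}$ of the density. The final set $Z$ has density at least $\frac52\cdot\frac78=\frac{35}{16}$. For $n<q$ its image in $G_{c_n}$ has at most $\#\Phi_n$ vertices.

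We prove the bound on flat paths by induction. A path of length $3$ contains lifts of two different vertices $u_i$, so it is not $0$-flat.

Assume the bound for some $n<q$, and use the $n$-th ruler, with $R=2^n$. By Lemma \ref{lem:flat}, an $(n+1)$-flat path projecting into $Z$ is the union of two paths $x_0,\dots,x_\ell$ starting at $z$, each satisfying
\begin{equation}\label{eq:ascending}
(x_i,0)<(x_j,R)\quad\text{for all }i\le j .
\end{equation}
It suffices to show that $\ell<t_n\#\Phi_n$. Call $i$ a record if $(x_i,0)$ exceeds all earlier bottoms; in particular $0$ is a record. If $i$ is a record and $i+t_n\le\ell$, then there is another record in $(i,i+t_n]$. Otherwise \eqref{eq:ascending} would make $x_i,\dots,x_{i+t_n}$ an $n$-flat path of length $t_n$. So consecutive records are at most $t_n$ apart. By faithfulness, the images of the record vertices in $G_{c_n}$ have strictly increasing bottoms, and hence are distinct. There are thus at most $\#\Phi_n$ records, and $\ell<t_n\#\Phi_n$.
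\end{proof}

\section{Orders on coverings of layered graphs}\label{sec:coverings}

Let $\RR$ be a finite graph whose vertices, called {\it nodes}, are divided into layers $\RR_1,\dots,\RR_N$, with edges only between consecutive layers. Suppose that one node $d_j$ is distinguished in each layer. In a covering of $\RR$, the lifts of the distinguished nodes are called {\it points}. A {\it strand} is a path along which the layer increases by one at each step. Some edges of the covering will be declared bad, and a strand is {\it good} if it has no bad edge.

\begin{lemma}\label{lem:covering}
Let $0<\varepsilon<1$. There are a covering of $\RR$ of constant finite positive degree, a set of bad edges containing at most the fraction $\varepsilon$ of the lifts of each edge, and an order on the points, with the following properties.
\begin{enumerate}
\item The points of a good strand increase along it.
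\item The points of two disjoint good strands alternate at most $4$ times.
\item If two good strands meet, their intersection is a subpath. Their sets of points before this subpath are separated, and so are their sets of points after it.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove a more general statement. A {\it $(j,n)$-scheme} consists of:
\begin{itemize}
\item a nonempty finite set $\mathcal B$ of {\it blocks};
\item a covering of degree $n\#\mathcal B$ of the subgraph on the layers $j,\dots,N$, in which the lifts of $u\in\RR_j$ are labelled $(\beta,i,u)$, with $\beta\in\mathcal B$ and $1\le i\le n$;
\item a set of bad edges as in the lemma;
\item a total order on the set of all blocks and points.
\end{itemize}
A strand starting at $(\beta,i,u)$ has {\it block} $\beta$ and {\it index} $i$. Strands starting in later layers have neither. The {\it trace} of a strand consists of its points and of its block, if any; the block is regarded as lying at the first node. We require the following of good strands.
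\begin{enumerate}[(S1)]
\item The trace increases along the strand, with the block first.
\item Strands with the same block and with indices $i<i'$ are disjoint, and all points of the first precede all points of the second.
\item For disjoint strands with the same block $\beta$ and index $i$, their sets of points in layers beyond $j$ are separated, and come after the point $(\beta,i,d_j)$.
\item The traces of disjoint strands with no common block alternate at most $4$ times.
\item Property (3) holds, with traces in place of sets of points.
\end{enumerate}
A $(1,1)$-scheme proves the lemma. For $n=0$ or $j=N+1$, one block and no nodes form a scheme. We use descending induction on $j$, and for fixed $j$ induction on $n$.

\smallskip
{\it Construction.} Let $\Sigma$ be a $(j,n)$-scheme with blocks $\beta_1<\dots<\beta_b$. Add nodes $(\beta_k,n+1,u)$ for all $k$ and all $u\in\RR_j$. Put the new points $p_k=(\beta_k,n+1,d_j)$ after everything else, in the reverse order $p_b<\dots<p_1$. Call the result $\Sigma^+$.

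Number the edges between $\RR_j$ and $\RR_{j+1}$ by distinct positive integers $a(e)$, giving the smallest numbers to the edges ending at $d_{j+1}$. Choose a positive integer $Q$ with $a(e)\le\varepsilon Q$ for all $e$. Take a $(j+1,bQ)$-scheme $\Sigma'$. Identify its indices with the pairs $(k,v)$, where $1\le k\le b$ and $1\le v\le Q$, ordered lexicographically.

In the order of $\Sigma'$, replace each block $\gamma$ by $Q$ consecutive copies of $\Sigma^+$. For each edge $e=uu'$ from $\RR_j$ to $\RR_{j+1}$, join the node $(\beta_k,n+1,u)$ of the $v$-th copy to
$$
\bigl(\gamma,\ (k,\,v+a(e)\bmod Q),\ u'\bigr).
$$
Declare this edge bad if $v+a(e)>Q$, and keep the bad edges of $\Sigma'$ and of the copies of $\Sigma$. The new blocks are those of all the copies. This is a covering of the right degree, with the right proportion of bad edges.

We record two facts about the added edges. Distinct edges leaving the same block arrive at the same $\gamma$ with different indices. Distinct edges arriving at the same $\gamma$ with the same index come from different copies of $\Sigma^+$; if neither is bad and just one of them ends at a point, then that one comes from the later copy.

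\smallskip
{\it Verification.} A strand is {\it old} if it lies in a copy of $\Sigma$, and {\it new} otherwise. The {\it tail} of a new strand is its part in $\Sigma'$. Old and new strands are disjoint. Condition (S1) is clear. All conditions for two old strands are inherited from $\Sigma$, or are trivial if the strands lie in different copies.

Condition (S2) for $i'=n+1$ holds because the points of the new strand come after the copy of $\Sigma$ in which it starts. In (S3) for $i=n+1$, the tails have the same block and different indices, so (S1) and (S2) for $\Sigma'$ apply.

For (S4), first take an old and a new strand. The old trace lies in a copy of $\Sigma$. This copy is an interval, and the only element of the new trace which it can contain is the first one. This gives at most $4$ runs.

Now take two new strands. We regard an empty tail as having trace $\{\gamma\}$, where $\gamma$ is the block of $\Sigma'$ inside which the strand lies. If the tails have no common block, the claim follows from (S4) for $\Sigma'$, or is immediate when a tail is empty. Suppose that they have the same block $\gamma$. By (S2) and (S3) for $\Sigma'$, the points of the tails form at most two runs, with one exception. If the indices agree and one tail starts at a point, then this point may form an additional, first run. This suffices unless both strands start in layer $j$, say in the block $\beta_k$ of copy $v$ and in the block $\beta_{k'}$ of copy $v'$.
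\begin{itemize}
\item Let $v\ne v'$. The traces form two runs inside $\gamma$. In the exceptional case the additional point belongs to the strand from the later copy, so it continues the second run. There are at most $4$ runs in all.
\item Let $v=v'$ and $k<k'$. The order is $\beta_k<\beta_{k'}<p_{k'}<p_k$, followed by the points of the first tail and then by those of the second. Again there are at most $4$ runs.
\end{itemize}

For (S5), take two new strands which meet. The case of an empty tail is trivial. If they leave the same node of layer $j$ by different edges, apply (S2) for $\Sigma'$. Otherwise their tails meet, and (S5) for $\Sigma'$ gives the claim, except for the parts before the intersection when the strands enter the same node of layer $j+1$ by different edges. These parts lie in different copies of $\Sigma^+$, so they are separated.
\end{proof}

\section{A space of infinite dimension with order breakpoint four}\label{sec:example}

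\begin{thm}\label{thm:example}
There is an ordered metric space $(M,T)$ with integer distances, of bounded geometry and without property A, in which all snakes on $5$ points have elongation at most $4$.
\end{thm}

By Lemma \ref{lem:snake} this space has $\Br(M)\le4$, and Theorem \ref{thm:three} below gives equality. So Theorem II follows.

\subsection{Ordered graphs of large girth}

\begin{prop}\label{prop:graphs}
There is a function $\tau:\mathbb N\to\mathbb N$ with the following property. For every $g\in\mathbb N$ there are a finite connected graph $W$ with degrees at most $5$ and girth greater than $g$, a nonempty subgraph $Y$ with degrees at least $3$, and an order on the vertices of $Y$, such that every snake $x_1<\dots<x_5$ in $(Y,d_W)$ of width at most $r\le g$ satisfies $d_W(x_1,x_2)<\tau(r)$.
\end{prop}

\begin{proof}
Put $\tau(r)=t_n$, where $n\ge1$ is the least index with $b_n\ge r$. Given $g$, choose $q$ with $b_q\ge g$ and put $\rho=2(t_q+g)+1$. Take $c$ so large that the $q$-th ruler on $G_c$ is $\rho$-faithful and Lemma \ref{lem:dense} provides $Z\subset G_c$.

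\smallskip
{\it A layered graph.} List the vertices $z_1,\dots,z_N$ of $Z$ by increasing $q$-th position. For $z\in Z$ consider the interval of integers
$$
I(z)=\{j:(z,0)<(z_j,b_q)<(z,2^q)\}.
$$
By \eqref{eq:room}, it contains $j$ whenever $d(z,z_j)\le b_q$. Let $Z_j$ be the subgraph induced on $\{z:j\in I(z)\}$. By faithfulness, a path of length $t_q$ in $Z_j$ would lift to a $q$-flat path. Hence all paths in $Z_j$ are shorter than $t_q$.

Let $\RR_j$ be the set of components of $Z_j$, and let $d_j$ be the component of $z_j$. Join components in consecutive layers if they share a vertex. The components containing $z$ form a strand $\sigma(z)$ over $I(z)$. For adjacent $z,z'$, the strands $\sigma(z)$ and $\sigma(z')$ coincide over the nonempty interval $I(z)\cap I(z')$.

\smallskip
{\it The graphs $W$ and $Y$.} Apply Lemma \ref{lem:covering} with $\varepsilon=1/(40N)$. A vertex $x$ of $W$ is a pair consisting of $z\in Z$ and a lift $\sigma_x$ of $\sigma(z)$. Two vertices are adjacent if their images in $Z$ are adjacent and their strands meet. By unique lifting of paths, $W\to Z$ is a covering of constant degree. So $W$ has girth greater than $\rho$ and density at least $35/16$. For the same reason,
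\begin{equation}\label{eq:meet}
\begin{gathered}
\text{$\sigma_x$ and $\sigma_y$ meet in layer $j$ if and only if}\\
\text{$x$ and $y$ are joined by a lift of a path in $Z_j$.}
\end{gathered}
\end{equation}

If $x$ lies over $z_j$, the node $p(x)$ of $\sigma_x$ in layer $j$ is a point. The map $p$ is injective, and we use it to order $W$. By \eqref{eq:meet}, $p(y)$ lies on $\sigma_x$ whenever $d_W(x,y)\le b_q$.

Delete the vertices whose strands are not good. They form at most $1/40$ of all vertices, so the density remains at least $\frac{35}{16}-\frac5{40}>2$. Then delete vertices of degree at most $2$ one at a time. The number of edges stays above twice the number of vertices, so a nonempty graph with degrees at least $3$ remains. Let $Y$ be one of its components, and replace $W$ by its component containing $Y$.

\smallskip
{\it Snakes.} Let $x_1<\dots<x_5$ be a snake in $Y$ of width at most $r\le g$. Suppose that $d_W(x_1,x_2)\ge\tau(r)=t_n$. Note that $n\le q$. The points $p(x_1),p(x_3),p(x_5)$ lie on the good strand $\sigma_{x_1}$, and $p(x_2),p(x_4)$ lie on the good strand $\sigma_{x_2}$. By Lemma \ref{lem:covering}(2) these strands meet. So $d_W(x_1,x_2)<t_q$ by \eqref{eq:meet}, and in particular $n<q$.

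The ball of radius $t_q+g$ around $x_1$ in $W$ is a tree and contains the snake. Its map to $G_c$ is locally injective, so it lifts to an imbedding in $\TT$. We identify the ball with its image. By faithfulness, its marks compare in the same way in $\TT$ and in $G_c$. Put $P=[x_1,x_2]$, $A=\{x_1,x_3,x_5\}$ and $B=\{x_2,x_4\}$.

The only path in $W$ from $x_1$ to $x_2$ shorter than $t_q$ is $P$. So by \eqref{eq:meet} the two strands meet in layer $j$ exactly when $P$ projects into $Z_j$. Hence $P$ is $q$-flat. Moreover, $p(x_i)$ lies before, on or after the common subpath according as $x_i$ belongs to $\Lo_q$, $\Md_q$ or $\Hi_q$.

Apply Lemma \ref{lem:covering}(1) to the two strands, and to the two good strands obtained by switching from one to the other on the common subpath. Together with Lemma \ref{lem:covering}(3), this shows that our order on $A\cup B$ is $q$-admissible. By Lemma \ref{lem:dense} the path $P$ is not $n$-flat. So by Lemma \ref{lem:admissible} the sets $A$ and $B$ alternate at most $4$ times, a contradiction.
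\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

Put $r_0=1$ and $r_{i+1}=\max(2r_i,\tau(r_i))$. Let $f(0)=0$, and let $f(t)=1+\min\{i:t\le r_i\}$ for $t>0$. This function is nondecreasing. It is subadditive, since $f(t+t')\le\max(f(t),f(t'))+1$.

For $m\ge1$ let $Y_m\subset W_m$ be given by Proposition \ref{prop:graphs} with $g=r_m$. Let $M$ be the disjoint union of the vertex sets of the $Y_m$, with the metric
$$
d(x,y)=\begin{cases}\min\bigl(f(d_{W_m}(x,y)),\,m+1\bigr),&x,y\in Y_m,\\ m'+1,&x\in Y_m,\ y\in Y_{m'},\ m<m'.\end{cases}
$$
A ball of integer radius $t$ lies either in $Y_1\cup\dots\cup Y_t$ or in a ball of radius $r_t$ of some $W_m$. So $M$ has bounded geometry. Let $T$ list $Y_1,Y_2,\dots$ one after another, each in its own order.

Consider a snake $x_1<_T\dots<_Tx_5$ of width $w$, with $x_5\in Y_m$. Its diameter is at most $m+1$, so we may assume that $w\le m$. Then $x_1\in Y_m$, so the whole snake lies in $Y_m$. Its width in $d_{W_m}$ is at most $r_{w-1}$. By Proposition \ref{prop:graphs} we have $d_{W_m}(x_1,x_2)\le r_w$, and thus $d(x_1,x_2)\le w+1$. The diameter of the snake is therefore at most $3w+1\le4w$.

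The failure of property A is the usual one for graphs of large girth \cite{Wil}. Suppose that $S$ and $\xi_x$ are as in the definition, with $r=1$ and $\varepsilon=1/3$. If $m$ is large, every set $U\subset Y_m$ of $d$-diameter at most $2S$ induces a forest. So at least $3\#U-2\#U=\#U$ edges of $Y_m$ leave $U$. For $a\in M$, apply this to the superlevel sets of the function $x\mapsto\xi_x(a)$ on $Y_m$ and integrate. We obtain
$$
\sum_{x\in Y_m}\xi_x(a)\le\sum_{xy\in E(Y_m)}|\xi_x(a)-\xi_y(a)| .
$$
The edges of $Y_m$ have $d$-length $1$, and there are at most $\frac52\#Y_m$ of them. Summing over $a$ gives $\#Y_m\le\frac56\#Y_m$, which is absurd. \qed

\begin{corol}\label{cor:geodesic}
There is a geodesic space of infinite asymptotic dimension with order breakpoint at most $5$.
\end{corol}

\begin{proof}
Join every two points $x,y$ of $M$ by a segment of length $d(x,y)$. The resulting metric graph is geodesic and contains $M$ isometrically. Let $\pi$ send each point to a nearest end of its segment. Order the graph first by $\pi$. In the fibre over $x$, put $x$ first, and then the half-segments one after another, each ordered by distance from $x$.

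Consider a snake on $6$ points of width $w$. Suppose that one of its points is farther than $w$ from $M$. Then the three points of its parity lie inside one segment, and two of them lie in the same half. A point of the other parity lies between these two, so the diameter is at most $3w$.

Otherwise $\pi$ moves each point by at most $w$. If the diameter exceeds $4w$, then consecutive points have distinct images, and the images form a snake in $M$ of width at most $3w$. The first two images are then within $12w$ of each other, so the original diameter is at most $16w$.
\end{proof}

\section{Spaces with order breakpoint at most three}\label{sec:three}

The argument below uses distance layers, as in the colouring of circle graphs by Gy\'arf\'as \cite{Gya}.

\begin{thm}\label{thm:three}
If $\Br(M)\le3$, then the $AN$-dimension of $M$ is at most $3$.
\end{thm}

\begin{proof}
Choose an order in which snakes on $4$ points have elongation at most $\lambda$, where $\lambda\ge2$. For $r>0$ we construct a partition into sets of diameter at most $4\lambda r$ such that any set of diameter at most $r$ meets at most $4$ of them. A violation of either condition involves finitely many points, so by compactness we may assume that $M$ is finite.

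A {\it chord} is a set of one or two points of diameter at most $r$. Two chords are {\it linked} if they intersect or alternate $4$ times. Join two points by an edge if they lie in linked chords; their distance is then at most $\lambda r$. In each component of this graph, let $\ell$ be the graph distance from the smallest point of the component. A {\it level} is a level set of $\ell$ in one component.

Let $x<z<y$ lie in one level, with $d(x,y)\le r$. We claim that $d(x,z)\le2\lambda r$. A shortest path $z=z_0,z_1,\dots$ to the smallest point of the component must leave the open interval $(x,y)$. Consider the two linked chords which give its exit step. One of them is linked with $\{x,y\}$, since otherwise one would lie inside $(x,y)$ and the other outside $[x,y]$. So some $z_i$ is equal or adjacent to $x$. As $\ell(z_i)=\ell(x)-i$, we have $i\le1$, which proves the claim.

Cut each level greedily, from left to right, into maximal intervals of diameter at most $4\lambda r$. A set $U$ of diameter at most $r$ is a clique of the graph, so it meets at most two levels. By the claim, its part in either level spans an interval of that level of diameter at most $4\lambda r$. By maximality, this interval cannot contain a whole piece together with the next point. So it meets at most two pieces, and $U$ meets at most four.
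\end{proof}

\end{document}
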